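# Limits at infinity of Hajłasz–Sobolev functions on arbitrary metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal and Vähäkangas proved that quasicontinuous functions in $\dot M^{s,p}(X)$ have a limit at infinity outside a thin set, provided the measure is doubling and reverse doubling with exponent $\sigma>sp$. We replace these three hypotheses by one volume condition at one point, which is necessary and sufficient for all $0<s\le1$ and $0<p<\infty$. We also obtain a rate of convergence, determine the exceptional sets exactly, prove a capacitary strong type inequality, and characterize the spaces in which no exceptional set is needed.

## 1. Setting and known results

Throughout, $(X,d)$ is an unbounded metric space and $\mu$ is a complete Borel measure that is positive and finite on open balls. **No other assumption is made unless stated.** Fix $0<s\le 1$, $0<p<\infty$, $\kappa>1$ and $O\in X$. Write $|x|=d(x,O)$, and write $\mu^*$ for outer measure.

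A measurable $g\ge0$ is a *gradient* of a measurable, a.e. finite function $u$ if
$$|u(x)-u(y)|\le d(x,y)^s\,(g(x)+g(y))$$
for all $x,y$ outside a null set. Put $[u]=\inf_g\|g\|_p$ and $\dot M^{s,p}=\{u:[u]<\infty\}$. Let
$$\operatorname{Cap}(E)=\inf\{\|v\|_p^p+[v]^p:\ v\ge1\text{ on a neighbourhood of }E\}.$$
A function is *quasicontinuous* (qc) if there are sets of arbitrarily small capacity outside which its restriction is finite and continuous.

For $j\ge1$ and $\Lambda>1$ let
$$B_j=B(O,\kappa^j),\qquad A_j=B_{j+1}\setminus B_j,\qquad \Lambda A_j=B(O,\Lambda\kappa^{j+1})\setminus B(O,\kappa^j/\Lambda).$$
Define
$$c_j^\Lambda(E)=\inf\int_{\Lambda A_j}\big(\kappa^{-jsp}|v|^p+g^p\big)\,d\mu ,$$
where $v\in\dot M^{s,p}$ is qc, $v\ge1$ on $E\cap A_j$, and $g$ is a gradient of $v$. For a positive sequence $\varepsilon=(\varepsilon_j)$, call $E$ **$\varepsilon$-thin** if
$$\sum_j\varepsilon_j^p\,c_j^\Lambda(E)<\infty\quad\text{for every }\Lambda>1 .$$
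Call $E$ **thin** if this holds with $\varepsilon_j\equiv1$.

In [AV], $\mu$ is doubling and satisfies the reverse doubling condition $\mu(B(x,r))\le c_R\,\mu(B(x,\kappa r))$ with $c_R<1$. The capacity there is normalized by $\operatorname{diam}(\Lambda A_j)$ instead of $\kappa^j$. These are comparable in that setting: for $x\in A_j$ and $r=(1-\Lambda^{-1})\kappa^j$, the ball $B(x,r)$ lies in $\Lambda A_j$ and is larger than $B(x,r/\kappa)$. So in that setting our thin sets are exactly their "$(s,p)$-thin sets at infinity".

**Theorem AV** ([AV, Theorem 7.9]). *Let $\mu$ be doubling and reverse doubling, with*
$$\mu(B(x,r))\le C(r/R)^\sigma\mu(B(x,R))\qquad(x\in X,\ 0<r<R).$$
*If $sp<\sigma$, then every qc $u\in\dot M^{s,p}$ has a finite limit at infinity outside a thin set.*

To my knowledge this is the best previous result for $\dot M^{s,p}$. It refines results for Newtonian functions on Ahlfors regular spaces [KKN] and for fractional Sobolev functions on $\mathbb R^n$ [AKM].

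Sharp volume conditions are known for related problems, under structural hypotheses:

- Koskela and Nguyen [KN] characterize the existence of limits along curves for Newtonian functions, $p\ge1$. They assume completeness, doubling, a Poincaré inequality and an annular chain condition. See [EKN] for weighted $\mathbb R^n$.
- Agarwal [A] computes fractional Sobolev capacities of annuli in terms of the quantity $\omega$ below, assuming doubling and reverse doubling.

The preprint [AKN], which treats fractional Sobolev spaces on weighted $\mathbb R^n$, was not available to me in full.

## 2. New results

Put $\beta(x,t)=t^s\mu(B(x,t))^{-1/p}$. Let $q=p/(p-1)$ if $p>1$, and $q=\infty$ if $p\le1$. For $0\le a<b\le\infty$ define
$$\omega(x;a,b)=\Big(\int_a^b\beta(x,t)^q\,\frac{dt}t\Big)^{1/q}\quad(p>1),\qquad \omega(x;a,b)=\sup_{a<t<b}\beta(x,t)\quad(p\le1).$$
Write $\omega_j=\omega(O;\kappa^j,\infty)$. Our condition is
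$$\omega(O;1,\infty)<\infty. \tag{H}$$
We say that $E$ has *density zero* if $\mu^*(E\cap B_j)/\mu(B_j)\to0$.

**Theorem 1 (existence of limits).**

(a) *Assume (H). Every function in $\dot M^{s,p}$ has a qc representative. For every qc $u\in\dot M^{s,p}$ there are $u_\infty\in\mathbb R$ and a thin set $E$ such that*
$$\lim_{|x|\to\infty,\ x\notin E}u(x)=u_\infty .$$
*The number $u_\infty$ is unique and independent of $O$ and $\kappa$. Thin sets have density zero.*

(b) *If (H) fails, some continuous $u\in\dot M^{s,p}$ tends to $+\infty$ as $|x|\to\infty$. Moreover, either $X$ itself is thin, or some bounded continuous function in $\dot M^{s,p}$ has no limit outside any thin set.*

Thus the conclusion of Theorem AV holds, with $X\setminus E$ unbounded, **if and only if** (H) holds.

**Theorem 2 (rates and exact exceptional sets).** *Assume (H), and let $\varepsilon$ be a positive sequence.*

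(a) *Suppose $\inf_j\varepsilon_j/\omega_j>0$. Then $\varepsilon$-thin sets have density zero, and for every qc $u\in\dot M^{s,p}$ there is an $\varepsilon$-thin set $E$ with*
$$\sup_{A_j\setminus E}|u-u_\infty|=o(\varepsilon_j).$$

(b) *For every $\varepsilon$-thin set $E$ there is a qc $u\ge0$ in $\dot M^{s,p}$ with $u_\infty=0$ and $\varepsilon_j^{-1}\inf_{E\cap A_j}u\to\infty$.*

(c) *If $\mu$ is doubling and $\inf_j\varepsilon_j/\omega_j=0$, there is a continuous $u\in\dot M^{s,p}$ tending to $0$ at infinity with $\limsup_j\varepsilon_j^{-1}\inf_{B_{j+1}}u=\infty$.*

Here $\sup\emptyset=0$ and $\inf\emptyset=\infty$. By (b), the class of exceptional sets cannot be reduced. By (c), the rate $o(\omega_j)$ is optimal for doubling measures. We do not claim that the rate is optimal for all measures.

Under (H), define
$$\dot C(E)=\inf\{[v]^p:\ v\in\dot M^{s,p}\text{ is qc},\ v_\infty=0,\ v\ge1\text{ on }E\}.$$

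**Theorem 3 (quantitative form and geometry of thin sets).** *Assume (H). Every qc $u\in\dot M^{s,p}$ satisfies*
$$\int_0^\infty\dot C(\{|u-u_\infty|>t\})\,t^{p-1}\,dt\le C_p\,[u]^p, \tag{1}$$
*where $C_p$ depends only on $p$. For $E\subset X$ the following are equivalent:*

(i) *$E$ is thin.*

(ii) *$\dot C(E)<\infty$.*

(iii) *There are open sets $\Omega_k$, $k\in\mathbb Z$, such that*
$$\sum_k2^{kp}\mu(\Omega_k)<\infty\quad\text{and}\quad\sum_k2^k\operatorname{dist}(x,X\setminus\Omega_k)^s\ge1\ \text{ for all }x\in E.$$

**Theorem 4 (no exceptional set).** *The following are equivalent:*

(i) *Every qc $u\in\dot M^{s,p}$ has a finite limit as $|x|\to\infty$.*

(ii) *Every continuous $u\in\dot M^{s,p}$ is bounded outside some ball.*

(iii) *$\limsup_{|x|\to\infty}\omega(x;0,\infty)<\infty$.*

**Examples.**

1. Under the hypotheses of Theorem AV, (H) holds and $\omega_j\approx\kappa^{js}\mu(B_j)^{-1/p}$ decays geometrically. Theorems 2 and 3 strengthen the conclusion even there.
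2. On $\mathbb R^n$ let $d\mu=(1+|x|)^{sp-n}\log^\gamma(e+|x|)\,dx$. Then $\mu(B(0,r))\approx r^{sp}\log^\gamma r$ for large $r$, so Theorem AV never applies. Condition (H) means $\gamma>p-1$ if $p>1$, and $\gamma\ge0$ if $p\le1$.
3. Hyperbolic space $\mathbb H^n$, $n\ge2$, is not doubling, but satisfies (H) for all $s,p$. Exceptional sets are unnecessary exactly when $sp>n$.

**Method and credit.** Instead of chaining medians, we show that $|u-u_\infty|$ is dominated *everywhere* by a sum of distance functions, and that this sum has comparable energy (Lemma 8 and Proposition 9). The starting point is Hajłasz's Lipschitz truncation on level sets of the gradient [H]; see also [AGH]. Theorem 2 has a Euclidean precedent for Riesz potentials [KM]. The Euclidean model for (1) is the inequality of Maz'ya, Adams, Dahlberg and Hansson; see [AH, Chapter 7].

## 3. Preliminaries

Replacing $d,\kappa,\Lambda$ by $d^s,\kappa^s,\Lambda^s$ preserves all the statements, since $\omega$ changes only by a constant factor. **From now on $s=1$.** Then
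$$\beta(x,t')\le2\beta(x,t)\qquad(t\le t'\le2t). \tag{2}$$
Since $B(x,t)\supset B(O,t/2)$ for $t\ge2|x|$, we also have
$$\omega(x;2|x|,\infty)\le2\,\omega(O;|x|,\infty). \tag{3}$$
As $\omega(x;a,b)<\infty$ whenever $0<a<b<\infty$, condition (H) does not depend on $O$.

We use the following elementary facts.

**(F1)** If $g_i$ is a gradient of $v_i\ge0$, then $\sum g_i$ and $\sup g_i$ are gradients of $\sum v_i$ and $\sup v_i$, provided the latter are finite a.e. If $g$ is a gradient of $v$ and $\phi$ is $L$-Lipschitz, then $Lg$ is a gradient of $\phi\circ v$.

Consequently Cap is countably subadditive, and locally finite suprema of qc functions are qc. By the definition of Cap, the small sets in the definition of quasicontinuity may be taken open.

**(F2)** An $L$-Lipschitz function $\psi$ vanishing off a measurable set $F$ has the gradient $L\mathbf 1_F$. If also $0\le\psi\le1$ and $g$ is a gradient of $v$, then $(g+L|v|)\mathbf 1_F$ is a gradient of $\psi v$. This is checked separately for pairs with two, one or no points in $F$.

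**(F3)** (Kilpeläinen [K].) If $u,v$ are qc and $u=v$ a.e., then $\operatorname{Cap}(\{u\ne v\})=0$.

Indeed, let $G$ be an open set of small capacity off which both functions are finite and continuous. Then $W=G\cup\{u\neq v\}$ is open and $\mu(W\setminus G)=0$. A test function for $G$, redefined as $1$ on $W\setminus G$, is a test function for $W$.

**(F4)** If $a_j\ge0$ is summable, there are positive $b_j\to0$ with $\sum a_jb_j^{-p}<\infty$. One may take $b_j=j^{-1}+(\sum_{i\ge j}a_i)^{1/(2p)}$.

**Lemma 5.** *Given $E$, $j$, $\Lambda>1$ and $\eta>0$, there is a qc function $w:X\to[0,1]$ that equals $1$ on $E\cap A_j$, vanishes off $\Lambda A_j$, and has a gradient $g$ with*
$$\int_X(\kappa^{-jp}w^p+g^p)\,d\mu\le C(p,\Lambda)\,c_j^\Lambda(E)+\eta .$$

*Proof.* Truncate an almost optimal test function to $[0,1]$. Multiply it by a piecewise linear function of $|x|$ that equals $1$ on $A_j$, vanishes off $\Lambda A_j$, and has Lipschitz constant at most $\kappa^{-j}\Lambda/(\Lambda-1)$. Apply (F2). ∎

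It follows that $c_j^{\Lambda'}\le C(p,\Lambda)c_j^\Lambda$ for all $\Lambda,\Lambda'>1$, so one value of $\Lambda$ suffices to test thinness. We take $\Lambda=\kappa$ and write $c_j=c_j^\kappa$ and $A_j^*=\kappa A_j$. Each point lies in at most three of the sets $A_j^*$.

By (F1), $c_j$ is finitely subadditive. Clearly
$$\kappa^{-jp}\mu^*(E\cap A_j)\le c_j(E)\le\kappa^{-jp}\mu(A_j^*). \tag{4}$$
Hence bounded sets are thin, as are finite unions of thin sets.

Let $d\nu=(1+|x|)^{-p}d\mu$. By (4), thin sets have finite outer $\nu$-measure, and $X$ is thin if and only if $\nu(X)<\infty$.

**Density.** Assume (H). Then $\mu(X)=\infty$, and
$$\omega_j\ge\omega(O;\kappa^j,\kappa^{j+1})\ge c\,\kappa^j\mu(B_{j+1})^{-1/p}.$$
If $\inf\varepsilon_j/\omega_j>0$ and $E$ is $\varepsilon$-thin, then (4) gives
$$\sum_j\frac{\mu^*(E\cap A_j)}{\mu(B_{j+1})}<\infty .$$
By Kronecker's lemma, $E$ has density zero. This applies to thin sets, because $\omega_j\le\omega_1<\infty$. In particular $X$ is not thin, so $\nu(X)=\infty$.

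**The value at infinity.** Under (H), write $v_\infty=c$ if
$$\nu(\{|v-c|>\eta\})<\infty\quad\text{for every }\eta>0 .$$
Since $\nu(X)=\infty$, at most one $c$ has this property. The property does not depend on $O$, on $\kappa$, or on the representative of $v$. If $v\to c$ outside a thin set, then $v_\infty=c$, so the notation agrees with Theorem 1. If $v\in L^p(\nu)$, and in particular if $v\in L^p(\mu)$, then $v_\infty=0$.

## 4. Two volume lemmas

The constants in this section depend only on $p$.

**Lemma 6.** *Let $x\in X$, $R\ge0$ and $K\subset\mathbb Z$, and let $2R<r_k<\infty$ for $k\in K$. Then*
$$\sum_{k\in K}2^kr_k\le C\,\omega(x;R,\infty)\Big(\sum_{k\in K}2^{kp}\mu(B(x,r_k))\Big)^{1/p}.$$

*Proof.* For $p\le1$, use $r_k\le\omega(x;R,\infty)\mu(B(x,r_k))^{1/p}$ and $\|\cdot\|_{\ell^1}\le\|\cdot\|_{\ell^p}$.

Let $p>1$. We may assume that $K$ is finite and then, increasing $R$ slightly, that $R>0$. For $i\ge1$ put $t_i=2^iR$ and $K_i=\{k\in K:t_i<r_k\le2t_i\}$. If $K_i$ is nonempty and $k_i=\max K_i$, then
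$$\sum_{k\in K_i}2^kr_k\le4\cdot2^{k_i}t_i\le4\,\beta(x,t_i)\,2^{k_i}\mu(B(x,r_{k_i}))^{1/p}.$$
Applying (2) on each interval $(t_i/2,t_i)$ gives $\sum_{i\ge1}\beta(x,t_i)^q\le C\omega(x;R,\infty)^q$. The indices $k_i$ are distinct, so Hölder's inequality finishes the proof. ∎

**Lemma 7.** *Let $x\in X$ and $0<a<b<\infty$. There is a Lipschitz function $\varphi\ge0$ that vanishes off $B(x,b/4)$, has a gradient of $L^p$-norm at most $1$, and satisfies $\varphi\ge c\,\omega(x;a,b)$ on $B(x,a/8)$.*

*Proof.* Consider the finitely many radii $t_i=2^ia<b$, $i\ge0$. By (2),
$$\omega(x;a,b)\le C\|(\beta(x,t_i))_i\|_{\ell^q}.$$
Group these radii according to the integer $m$ for which $2^m\le\mu(B(x,t_i))<2^{m+1}$. Let $\rho_m$ be the largest radius in the $m$-th group. Below, indices run over nonempty groups only.

Within a group, $\beta(x,t_i)\le2^{1/p}(t_i/\rho_m)\beta(x,\rho_m)$. Therefore
$$\omega(x;a,b)\le CN,\qquad\text{where } N=\|(\beta(x,\rho_m))_m\|_{\ell^q}.$$
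Choose $\gamma_m\ge0$ with $\sum\gamma_m^p=1$ and $\sum\gamma_m\beta(x,\rho_m)=N$. If $p\le1$, take only one $\gamma_m$ nonzero. Put
$$\psi=\sum_m\gamma_m2^{-m/p}\big(\rho_m/4-d(x,\cdot)\big)_+ .$$
Then $\psi$ vanishes off $B(x,b/4)$, and $\psi\ge N/8$ on $B(x,a/8)$.

By (F1) and (F2), $G=\sum_m\gamma_m2^{-m/p}\mathbf 1_{B(x,\rho_m)}$ is a gradient of $\psi$. These balls increase with $m$. Splitting according to the first ball that contains a given point, we get
$$\int G^p\,d\mu\le2\sum_l\Big(\sum_{m\ge l}\gamma_m2^{-(m-l)/p}\Big)^p\le C .$$
The last step is Young's convolution inequality if $p>1$, and a geometric series if $p\le1$. Take $\varphi=C^{-1/p}\psi$. ∎

## 5. Distance potentials

Assume (H) in this section. A *family* is a sequence $\Omega=(\Omega_k)_{k\in\mathbb Z}$ of open sets with finite energy
$$\mathcal E(\Omega)=\sum_k2^{kp}\mu(\Omega_k).$$
Since $\mu(X)=\infty$, each $d_k(x)=\operatorname{dist}(x,X\setminus\Omega_k)$ is finite. Define
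$$U=U_\Omega=\sum_k2^kd_k,\qquad S_n=\sum_{k\le n}2^kd_k,\qquad T_n=\sum_{k>n}2^kd_k,\qquad h=\sum_k2^k\mathbf 1_{\Omega_k}.$$
Because $h\le2\sup_k2^k\mathbf 1_{\Omega_k}$, we have
$$\|h\|_p^p\le2^p\mathcal E(\Omega). \tag{5}$$

**Lemma 8.** *For every family the following hold.*

(a) *$S_n$ is finite and $2^{n+1}$-Lipschitz.*

(b) *As $n\to\infty$, $T_n\to0$ uniformly outside sets of arbitrarily small capacity. The function $U$ is qc and has the gradient $h$.*

(c) *There is a function $\delta(R)$, tending to $0$ as $R\to\infty$, such that*
$$U(x)\le(|x|+2R)\,h(x)+\delta(R)\,\omega(O;R,\infty)\qquad(x\in X,\ R\ge1).$$

(d) *$U_\infty=0$.*

*Proof.* Put $r_k=d_k(O)$, so that $B(O,r_k)\subset\Omega_k$. Lemma 6 gives
$$\sum_{k:\,r_k>2R}2^kr_k\le\delta(R)\,\omega(O;R,\infty),\qquad \delta(R)=C\Big(\sum_{k:\,r_k>2R}2^{kp}\mu(\Omega_k)\Big)^{1/p}. \tag{6}$$
By dominated convergence, $\delta(R)\to0$.

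(a) Taking $R=1$ in (6) shows that $S_n(O)<\infty$. Each $d_k$ is $1$-Lipschitz, and (a) follows.

(b) By (5), almost every point lies in only finitely many $\Omega_k$ with $k>0$. So $U$ is finite a.e., and $h$ is a gradient of $U$ by (F1) and (F2).

For $n\ge0$ put $\tau_n=\sum_{k>n}2^{kp}\mu(\Omega_k)$. The function $T_n$ is lower semicontinuous and vanishes off a set of measure at most $\tau_n$. As in (5), $[T_n]^p\le2^p\tau_n$. Testing with $\min(1,iT_n)$ gives
$$\operatorname{Cap}(\{T_n>1/i\})\le(1+2^pi^p)\,\tau_n .$$
Choose $n_i$ so that the right side is less than $2^{-i}$. Since $T_n$ decreases in $n$, it tends to $0$ uniformly off $\bigcup_{i>m}\{T_{n_i}>1/i\}$. This set has capacity at most $2^{-m}$. By (a), $U$ is qc.

(c) Sum the inequalities $2^kd_k(x)\le2^k(|x|+r_k)\mathbf 1_{\Omega_k}(x)$ and use (6).

(d) Given $\eta>0$, fix $R$ so that the last term in (c) is less than $\eta/2$. On $\{U>\eta\}$ we then have $(|x|+2R)^{-1}\le2h(x)/\eta$. By (5), this set has finite $\nu$-measure. ∎

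**Proposition 9.** *Every $u\in\dot M^{s,p}$ has a value $u_\infty$ and a qc representative. If $u$ is qc and $\eta>0$, there is a family $\Omega$ such that*
$$\mathcal E(\Omega)\le C_p[u]^p+\eta\qquad\text{and}\qquad|u(x)-u_\infty|\le6\,U_\Omega(x)\ \text{ for every }x\in X .$$

*Proof.* **Step 1: a good representative.** Let $g\in L^p$ be a gradient of $u$. Let $N$ be a null set outside which $u$ is finite and the gradient inequality holds. Put
$$F_k=\{g\le2^k\}\setminus N,\qquad\Omega_k=X\setminus\overline{F_k}.$$
Then
$$\mathcal E(\Omega)\le\sum_k2^{kp}\mu(\{g>2^k\})\le(1-2^{-p})^{-1}\|g\|_p^p .$$
In particular $F_k\neq\emptyset$.

The restriction $u|_{F_k}$ is $2^{k+1}$-Lipschitz. Let $u_k$ be a McShane extension to $X$ with the same constant. The difference $u_{k+1}-u_k$ is $6\cdot2^k$-Lipschitz and vanishes on $F_k$, so
$$|u_{k+1}-u_k|\le6\cdot2^kd_k\quad\text{on }X. \tag{7}$$

By (7) and Lemma 8(a), $u_k$ converges pointwise as $k\to-\infty$. The limit is a constant $c$, since the Lipschitz constants tend to $0$. Put $\tilde u=\limsup_{k\to+\infty}u_k$. By (7) and Lemma 8(b), $\tilde u$ is qc and
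$$|\tilde u-c|\le6U_\Omega\quad\text{on }X. \tag{8}$$
Also $\tilde u=u$ on $\bigcup_kF_k$, hence a.e. Lemma 8(d) now gives $u_\infty=c$.

**Step 2: lower bounds on open sets.** Suppose that $u\ge m$ on an open set $G$. We claim that the family of Step 1 satisfies $6U_\Omega\ge m-u_\infty$ at every point of $G$.

Let $x\in G$ with $U_\Omega(x)<\infty$. Then $2^kd_k(x)\to0$ as $k\to+\infty$, so there are $y_k\in F_k$ with $2^kd(x,y_k)\to0$. For large $k$ we have $y_k\in G$, and hence
$$u_k(x)\ge u(y_k)-2^{k+1}d(x,y_k)\ge m-o(1).$$
Thus $\tilde u(x)\ge m$, and (8) proves the claim.

**Step 3: the remaining points.** Let $u$ be qc. In Step 1 choose $g$ so that $\mathcal E(\Omega)\le C_p[u]^p+\eta/2$. By (F3), the set $Z=\{u\ne\tilde u\}$ has capacity zero.

So for each $m\ge1$ there is $v_m\in L^p(\mu)$ with $v_m\ge m$ near $Z$ and $[v_m]$ as small as we wish. Note that $(v_m)_\infty=0$. Steps 1 and 2, applied to $v_m$, give families $\Omega^m$ with
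$$\mathcal E(\Omega^m)\le2^{-m-1}\eta\qquad\text{and}\qquad 6U_{\Omega^m}\ge m\ \text{ on }Z.$$
The family $(\Omega_k\cup\bigcup_m\Omega_k^m)_k$ has the required energy. Its potential is at least $U_\Omega$ everywhere and is infinite on $Z$. With (8), this completes the proof. ∎

## 6. Proofs of Theorems 1 and 2

**Theorems 2(a) and 1(a).** Density, uniqueness and independence were proved in Section 3. Proposition 9 supplies $u_\infty$ and the qc representative. The convergence in Theorem 1(a) is the case $\varepsilon_j\equiv1$ of Theorem 2(a), which we now prove.

Take a family with $|u-u_\infty|\le6U$. Lemma 8(c) with $R=\kappa^j$, together with $\omega_j\le C\varepsilon_j$, gives numbers $\delta_j\to0$ such that
$$U\le C\kappa^jh+\delta_j\varepsilon_j\quad\text{on }A_j^*. \tag{9}$$
The numbers $a_j=\int_{A_j^*}h^p\,d\mu$ are summable. By (F4) there are positive $b_j\to0$ with $\sum a_jb_j^{-p}<\infty$. Enlarging them, we may assume $b_j\ge\delta_j$. Put
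$$E=\bigcup_j\{x\in A_j:U(x)>2b_j\varepsilon_j\},\qquad v_j=\Big(\frac U{b_j\varepsilon_j}-1\Big)_+ .$$
The function $v_j$ is qc, is at least $1$ on $E\cap A_j$, and has the gradient $h/(b_j\varepsilon_j)$. By (9), $\kappa^{-j}v_j\le Ch/(b_j\varepsilon_j)$ on $A_j^*$. Therefore
$$\varepsilon_j^p\,c_j(E)\le Ca_jb_j^{-p},$$
and $E$ is $\varepsilon$-thin. On $A_j\setminus E$ we have $|u-u_\infty|\le12b_j\varepsilon_j$. ∎

**Theorem 2(b).** By Lemma 5 there are qc functions $w_j:X\to[0,1]$, equal to $1$ on $E\cap A_j$ and vanishing off $A_j^*$, with gradients $g_j$ such that
$$e_j=\varepsilon_j^p\int_X(\kappa^{-jp}w_j^p+g_j^p)\,d\mu$$
is summable. By (F4), choose positive $M_j\to\infty$ with $\sum M_j^pe_j<\infty$.

The locally finite supremum $u=\sup_jM_j\varepsilon_jw_j$ is qc and has the gradient $\sup_jM_j\varepsilon_jg_j\in L^p$. Moreover $\int u^p\,d\nu\le C\sum M_j^pe_j<\infty$, so $u_\infty=0$. Finally, $u\ge M_j\varepsilon_j$ on $E\cap A_j$. ∎

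Below we use that $\sum_n g_n\in L^p$ whenever $\|g_n\|_p\le2^{-n}$. This holds for every $p>0$.

**Theorem 2(c).** Doubling gives $\beta(O,t)\le C\beta(O,8\kappa t)$, and hence $\omega_j\le C\omega(O;8\kappa^{j+1},\infty)$. Choose $j_n\uparrow\infty$ with $\varepsilon_{j_n}\le4^{-n}\omega_{j_n}$.

Apply Lemma 7 at $O$ with $a=8\kappa^{j_n+1}$ and $b$ large, and truncate. This gives Lipschitz functions $\varphi_n$ of bounded support, with gradients of norm at most $1$, such that
$$0\le\varphi_n\le c\,\omega_{j_n}\ \text{ on }X,\qquad\varphi_n=c\,\omega_{j_n}\ \text{ on }B_{j_n+1}.$$
Here $c>0$ does not depend on $n$. The series $u=\sum2^{-n}\varphi_n$ converges uniformly, so $u$ is continuous and tends to $0$ at infinity. It lies in $\dot M^{s,p}$ by (F1), and $u\ge c\,2^n\varepsilon_{j_n}$ on $B_{j_n+1}$. ∎

**Theorem 1(b).** If (H) fails, then $\omega(O;a,b)\to\infty$ as $b\to\infty$, for every $a>0$. We rescale and truncate the functions of Lemma 7. Inductively, this gives radii $r_1<R_1<r_2<R_2<\cdots\to\infty$ and Lipschitz functions $\varphi_n:X\to[0,1]$ such that

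- $\varphi_n=1$ on $B(O,r_n)$ and $\varphi_n=0$ off $B(O,R_n)$;
- $\varphi_n$ has a gradient of norm at most $2^{-n}$.

At each step, $r_{n+1}$ may be chosen as large as we like.

The locally finite sum $u=\sum_n(1-\varphi_n)$ is continuous and lies in $\dot M^{s,p}$. Since $u\ge n$ off $B(O,R_n)$, it tends to $+\infty$.

If $X$ is not thin, then $\nu(X)=\infty$. We can then arrange that each set $D_n=B(O,r_{n+1})\setminus B(O,R_n)$ has $\nu(D_n)\ge1$. On $D_n$ we have $u=n$. So $\cos(\pi u)\in\dot M^{s,p}$ takes each of the values $\pm1$ on a set of infinite $\nu$-measure. Both sets remain unbounded after a thin set is removed. ∎

## 7. Proof of Theorem 3

The usual proof of a strong type inequality restricts the gradient to the sets $\{t<u<2t\}$. Hajłasz gradients cannot be restricted in this way. We instead localize each $\Omega_k$ using the partial sum $S_k$.

By Proposition 9, inequality (1) follows once we show, for every family, that
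$$\int_0^\infty\dot C(\{U_\Omega>t\})\,t^{p-1}\,dt\le C_p\,\mathcal E(\Omega). \tag{10}$$
Replacing $\Omega_k$ by $\bigcup_{l\ge k}\Omega_l$ increases the potential and multiplies the energy by at most $(1-2^{-p})^{-1}$. So we may assume $d_{k+1}\le d_k$. Then $2^{k+1}d_{k+1}\le2S_k$, and therefore
$$S_{k+1}\le3S_k. \tag{11}$$

For $t>0$ define a family $\Omega^t$ by
$$\Omega_k^t=\Omega_k\cap\{t/12<S_k<2t\}.$$

**Claim.** If $U_\Omega(x)>t$, then $U_{\Omega^t}(x)\ge t/144$.

As $k$ runs through $\mathbb Z$, the sequence $S_k(x)$ increases from $0$ to $U_\Omega(x)$. Let $m$ be the largest index with $S_m(x)\le t/6$, and let $n$ be the largest with $S_n(x)\le t$. By (11), $S_n(x)>t/3$.

Let $m<k\le n$. Then $t/6<S_k(x)\le t$, and in particular $2^kd_k(x)\le t$. If $d(x,y)<d_k(x)/24$, then $y\in\Omega_k$, and Lemma 8(a) gives
$$|S_k(y)-S_k(x)|\le2^{k+1}d(x,y)<t/12 .$$
So $y\in\Omega_k^t$. Thus $\operatorname{dist}(x,X\setminus\Omega_k^t)\ge d_k(x)/24$. Summing over $m<k\le n$ gives
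$$U_{\Omega^t}(x)\ge\frac{S_n(x)-S_m(x)}{24}\ge\frac t{144},$$
which proves the claim.

By Lemma 8, the function $144\,U_{\Omega^t}/t$ is admissible for $\dot C(\{U_\Omega>t\})$. By (5),
$$t^p\,\dot C(\{U_\Omega>t\})\le288^p\sum_k2^{kp}\mu(\Omega_k^t).$$
A point $y\in\Omega_k$ belongs to $\Omega_k^t$ only when $S_k(y)/2<t<12S_k(y)$. By Tonelli's theorem,
$$\int_0^\infty\mu(\Omega_k^t)\,\frac{dt}t\le\mu(\Omega_k)\log24 .$$
This proves (10), and hence (1).

It remains to prove the equivalences.

(i)⇒(ii). Theorem 2(b) with $\varepsilon_j\equiv1$ gives a qc $u\ge0$ with $u_\infty=0$ and $u\ge1$ on $E$ outside some ball. Add a nonnegative Lipschitz function of bounded support that equals $1$ on this ball.

(ii)⇒(iii). Proposition 9, applied to a test function, gives a family with $6U_\Omega\ge1$ on $E$. The shifted family $(\Omega_{k-3})_k$ has potential $8U_\Omega$.

(iii)⇒(i). By Lemma 8 and Theorem 1(a), $U_\Omega\to0$ outside a thin set. So $\{U_\Omega\ge1\}$ lies in the union of a thin set and a bounded set. ∎

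## 8. Proof of Theorem 4

(i)⇒(ii) is immediate.

(ii)⇒(iii). By Theorem 1(b), (H) holds. Suppose that (iii) fails. By (3), $\omega(x;2|x|,\infty)$ is bounded for $|x|\ge1$. Hence there are points $x_n$ with $|x_n|\to\infty$ and radii $0<a_n<2|x_n|$ such that
$$\omega(x_n;a_n,2|x_n|)\ge4^n .$$
Lemma 7 gives Lipschitz functions $\varphi_n\ge0$ that vanish off $B(x_n,|x_n|/2)$, have gradients of norm at most $1$, and satisfy $\varphi_n(x_n)\ge c\,4^n$. The locally finite sum $u=\sum2^{-n}\varphi_n$ is continuous and lies in $\dot M^{s,p}$. But $u(x_n)\ge c\,2^n$, contradicting (ii).

(iii)⇒(i). Choose $L$ and $M$ with $\omega(x;0,\infty)\le M$ for $|x|\ge L$. Condition (H) holds, since it does not depend on the base point. By Proposition 9 it suffices to show that $U_\Omega(x)\to0$ as $|x|\to\infty$, for every family $\Omega$.

Apply Lemma 6 with $R=0$ to the nonzero radii $d_k(x)$. With the convention $B(x,0)=\emptyset$, we obtain
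$$U_\Omega(x)^p\le CM^p\sum_k2^{kp}\mu\big(B(x,d_k(x))\big)\le CM^p\mathcal E(\Omega)\qquad(|x|\ge L). \tag{12}$$
In particular, each $d_k$ is bounded on $\{|x|\ge L\}$. So for fixed $k$, the balls $B(x,d_k(x))$ leave every bounded set as $|x|\to\infty$. They lie in $\Omega_k$, which has finite measure, so their measures tend to $0$. Dominated convergence in the middle sum of (12) gives $U_\Omega(x)\to0$. ∎
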